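\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{nota}[thm]{Notation}
\newtheorem{as}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\g}{\mathfrak g}
\newcommand{\G}{\mathfrak g_\infty}
\newcommand{\CM}{G_{CM}}
\newcommand{\B}{\mathcal B}
\newcommand{\la}{\lambda}

\begin{document}

\title[Exponential map and Ricci curvature]{Short proofs for the exponential map and the Ricci curvature of Hilbert-Schmidt groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of M.~Gordina's theorems on Cameron-Martin groups of operators. The results on the exponential map follow from one path-lifting lemma. The Ricci curvature follows from one trace identity, which for the orthogonal and upper triangular groups is a sum over triangles of indices. We correct the original formulas in these two cases. For the upper triangular group the Ricci curvature is $-\infty$ in every direction and for every bounded sequence of weights.
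\end{abstract}

\keywords{Hilbert-Schmidt groups, Cameron-Martin group, exponential map, Ricci curvature}

\maketitle
\renewcommand{\contentsname}{Table of Contents}
\tableofcontents

\section{Introduction}

This article grew out of Gordina's paper \cite{Gor05}, and its purpose is to prove the main results of that paper with very little computation. Sections \ref{S:setting} and \ref{S:exp} treat the exponential map, and Sections \ref{S:weights}--\ref{S:Ricci} treat the Ricci curvature. References to numbered statements in \cite{Gor05} are to the arXiv version.

\subsection{Motivation: heat kernel measures and curvature}
A heat kernel measure on an infinite-dimensional group of operators is governed by a smaller group $\CM$, the analog of the Cameron-Martin space \cite{Gor00}. To study the measure geometrically one needs coordinates on $\CM$, and one would like a lower bound on its Ricci curvature. According to \cite{Gor05}, the exponential map provides the coordinates, but the lower bound fails in the basic examples.

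\subsection{The results and their proofs}
Theorems \ref{T:exp} and \ref{T:dense} below are Theorems 3.4 and 3.5 of \cite{Gor05}. The original argument uses the Baker-Campbell-Dynkin-Hausdorff series, a series for the derivative of the logarithm, and second order estimates of distances. We use only the fact that a short path in the group lifts to a short path in the Lie algebra.

Theorems \ref{T:GL}, \ref{T:O} and \ref{T:T} correspond to Theorems 6.1, 6.8 and 6.10 of \cite{Gor05}. There they rest on seven lemmas that tabulate the connection, the curvature tensor and the sectional curvature. We take the trace first, so that none of these tables is needed. The divergence to $-\infty$ then has a visible cause. In the upper triangular algebra, each index $l>j$ places the basis vector $\xi_{ij}$ in one more Heisenberg algebra, and each of these contributes the same negative amount.

Two points in \cite{Gor05} need attention. First, the embedding of the completed Lie algebra into the bounded operators must be understood to be continuous; see Remark \ref{R:cont}. Second, the exact formulas stated there for the orthogonal and upper triangular algebras are incorrect, and we prove corrected ones; see Remarks \ref{R:O} and \ref{R:T}. The conclusions that the Ricci curvature is unbounded below in the first case and is $-\infty$ in the second remain true.

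\subsection{Historical remarks}
The tools used here are classical. The differential equation for the logarithm of a path goes back to Poincar\'e and Hausdorff; see \cite{Magnus} and \cite[Chapter 1]{DK}. The theorems of Section \ref{S:exp} can also be approached through the general theory of integral subgroups of Banach-Lie groups \cite{Maissen, Neeb} and of their length metrics \cite{Larotonda, ADM}. We do not need that theory, since the lifting lemma gives the charts and the metric estimates together.

The definitions of curvature, and the three-dimensional examples behind our sums over triangles, are due to Milnor \cite{Milnor}. The trace identity of Lemma \ref{L:trace} is known. It appears in the work of Derdzinski and Gal \cite[Sections 2 and 6]{DG}, and it is equivalent to the unimodular case of \cite[Corollary 7.38]{Besse}. Bases that diagonalize the Ricci tensor are studied in \cite{Payne, LW, Krishnan}, and related computations on $SO(n)$ appear in \cite{ASS}. In infinite dimensions, Wu \cite{Wu} applied the method of \cite{Gor05} to a symplectic group, and Driver and Gordina \cite{DrG} treated Heisenberg groups. What we contribute is the short route to the theorems of \cite{Gor05}, the corrections, and the extension in Corollary \ref{C:T}. Beyond linear algebra and calculus, the proofs use only existence and smooth dependence of solutions of ordinary differential equations in Banach spaces \cite[Chapter IV]{Lang}.

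\section{The Hilbert completion and the Cameron-Martin group}\label{S:setting}

Let $B(H)$ be the algebra of bounded operators on a separable Hilbert space $H$, with operator norm $\|\cdot\|$ and group of units $GL(H)$. Fix connected finite-dimensional Lie subgroups $G_1\subseteq G_2\subseteq\cdots$ of $GL(H)$ with Lie algebras $\g_n$. Put $G_\infty=\bigcup_n G_n$ and $\g=\bigcup_n\g_n$.

\begin{as}[Completeness]\label{A:compl}
The algebra $\g$ is dense in a Hilbert space $\G$, with norm $|\cdot|$, which is a continuously embedded subspace of $B(H)$.
\end{as}

\begin{df}
Let $C^1_{CM}$ consist of the continuous, piecewise $C^1$ paths $g:[0,1]\to GL(H)$ for which $g^{-1}\dot g$ is a piecewise continuous path in $\G$. The length of such a path is
\[
\ell(g)=\int_0^1|g^{-1}\dot g|\,dt .
\]
Let $d(h,k)$ be the infimum of the lengths of the paths in $C^1_{CM}$ from $h$ to $k$. The \emph{Cameron-Martin group} is $\CM=\{h: d(I,h)<\infty\}$.
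\end{df}

Left translation and reversal of paths preserve length, and concatenation adds lengths. Hence $\CM$ is a group and $d$ is a left-invariant pseudometric on it. The paths $e^{tx}$ show that $\exp\G\subseteq\CM$.

\begin{rem}\label{R:cont}
Continuity of the embedding is not written out in \cite[Assumption 2.1]{Gor05}, but Theorem \ref{T:exp} is false without it. Let $\G$ be the space of bounded diagonal operators on $\ell^2(\mathbb C)$, let $p_n$ be the coordinate projections, and let $\g_n=\operatorname{span}(p_1,\dots,p_n)$. Both $\G$ and $\ell^2$ have algebraic dimension $2^{\aleph_0}$, so $\G$ has a Hilbert structure with orthonormal basis $\{np_n\}$. The bracket is zero. However, $|2\pi i p_n|\to0$ and $e^{2\pi ip_n}=I$, so $\exp$ is not injective on any neighborhood of $0$.
\end{rem}

\section{The exponential map of the Cameron-Martin group}\label{S:exp}

\begin{as}[Continuity of the bracket]\label{A:bracket}
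The space $\G$ is closed under commutators, and $|[x,y]|\leqslant C|x||y|$ for some $C>0$ and all $x,y\in\G$.
\end{as}

Assumptions \ref{A:compl} and \ref{A:bracket} are in force in this section. We enlarge $C$ so that also $\|x\|\leqslant C|x|$ on $\G$.

\begin{thm}\label{T:exp}
With the topology given by $d$, the group $\CM$ is a Lie group modeled on $\G$, and $\exp$ maps a neighborhood of $0$ in $\G$ diffeomorphically onto a neighborhood of $I$ in $\CM$.
\end{thm}

\begin{thm}\label{T:dense}
The metric space $(\CM,d)$ is complete, and $G_\infty$ is dense in it.
\end{thm}

\begin{nota}
Put $r=1/(2C)$, $V=\{x\in\G:|x|<r\}$, $U=\{x\in\G:|x|<r/8\}$, and
\[
\Phi(x)=\int_0^1e^{-s\ad_x}\,ds=\sum_{k\geqslant0}\frac{(-\ad_x)^k}{(k+1)!}\in B(\G).
\]
\end{nota}

For $x\in V$ the series shows that $\Phi(x)$ is within $1/2$ of the identity. Thus $\Phi(x)$ and $\Phi(x)^{-1}$ have norms at most $3/2$ and $2$, and both are smooth Lipschitz functions on $V$. Also $\|x\|<1/2<\ln2$, so the logarithmic series recovers $x$ from $e^x$. Hence $\exp$ is injective on $V$. Finally, for a $C^1$ path $x(t)$ in $\G$, Duhamel's formula gives
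\begin{equation}\label{E:Duhamel}
e^{-x}\frac{d}{dt}e^{x}=\int_0^1e^{-sx}\,\dot x\,e^{sx}\,ds=\Phi(x)\dot x .
\end{equation}
The series has the same sum in $\G$ as in $B(H)$ because the embedding is continuous.

\begin{lem}[Lifting]\label{L:lift}
Suppose that $g\in C^1_{CM}$, $g(0)=e^{a}$ and $|a|+2\ell(g)<r$. Then $g(t)=e^{x(t)}$, where $x(t)\in V$ solves
\begin{equation}\label{E:ODE}
\dot x=\Phi(x)^{-1}(g^{-1}\dot g),\qquad x(0)=a,
\end{equation}
and $|x(t)-a|\leqslant2\ell(g)$.
\end{lem}

\begin{proof}
Along a solution, $|\dot x|\leqslant2|g^{-1}\dot g|$. This gives the estimate and keeps $x(t)$ at a positive distance from the boundary of $V$. The right side of \eqref{E:ODE} is bounded and uniformly Lipschitz in $x\in V$, so the solution exists on $[0,1]$. By \eqref{E:Duhamel},
\[
\frac{d}{dt}\big(e^xg^{-1}\big)=e^x\big(\Phi(x)\dot x-g^{-1}\dot g\big)g^{-1}=0,
\]
and so $e^xg^{-1}=I$.
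\end{proof}

\begin{cor}\label{C:Lip}
The set $\exp U$ is open in $\CM$ and contains $\{h:d(I,h)<r/16\}$. Moreover,
\begin{equation}\label{E:Lip}
\tfrac12|x-y|\leqslant d(e^x,e^y)\leqslant\tfrac32|x-y|,\qquad x,y\in U .
\end{equation}
In particular, $d$ is a metric.
\end{cor}

\begin{proof}
If $|x|+2d(e^x,h)<r/8$, then lifting an almost shortest path from $e^x$ to $h$ shows that $h\in\exp U$. This proves the first sentence.

By \eqref{E:Duhamel}, the path $e^{x+t(y-x)}$ has length at most $\frac32|x-y|<3r/8$. Any path $g$ from $e^x$ to $e^y$ with $\ell(g)<3r/8$ lifts. The lift ends at $y$, since $\exp$ is injective on $V$, and therefore $|x-y|\leqslant2\ell(g)$. This proves \eqref{E:Lip}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:exp}}]
For $|x|+2|y|<r$, lifting the path $e^xe^{ty}$ gives
\[
e^xe^y=e^{m(x,y)},\qquad |m(x,y)|\leqslant|x|+2|y| .
\]
Here $m(x,y)=z(1)$, where $\dot z=\Phi(z)^{-1}y$ and $z(0)=x$. Solutions of a smooth differential equation depend smoothly on initial values and parameters, so $m$ is smooth.

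By Corollary \ref{C:Lip}, the maps $x\mapsto ge^x$, $g\in\CM$, are homeomorphisms of $U$ onto open sets. We take them as charts. If two charts overlap, then $ge^a=he^b$ for some $a,b\in U$. So $h^{-1}g=e^w$ with $w=m(b,-a)$ and $|w|<3r/8$, and the transition map is the smooth map $x\mapsto m(w,x)$. The chart at $I$ is $\exp|_U$.

It remains to check that the group operations are smooth. Cutting a path into pieces of length less than $r/16$ shows that $\exp U$ generates $\CM$. Since $e^aye^{-a}=e^{\ad_a}y$, it follows that $\Ad_hy=hyh^{-1}$ defines a bounded operator on $\G$ for each $h\in\CM$. For small $x$ and $y$,
\[
(ge^x)(he^y)^{-1}=gh^{-1}\exp m(\Ad_hx,-\Ad_hy).
\]
Thus $(g,h)\mapsto gh^{-1}$ is smooth.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:dense}}]
Let $(g_n)$ be a Cauchy sequence. After dropping finitely many terms and translating on the left, we may assume that $d(I,g_n)<r/32$. By Corollary \ref{C:Lip}, $g_n=e^{x_n}$, where $(x_n)$ is Cauchy in $\G$ and $|x_n|\leqslant r/16$. Its limit $x$ lies in $U$, and $g_n\to e^x$ by \eqref{E:Lip}.

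Each $G_n$ is generated by $\exp\g_n$, so $G_\infty$ is a subgroup of $\CM$. Its closure is also a subgroup. The closure contains $\exp U$, by \eqref{E:Lip} and the density of $\g$ in $\G$. Since $\exp U$ generates $\CM$, the closure is all of $\CM$.
\end{proof}

\section{The weighted Hilbert-Schmidt algebras}\label{S:weights}

From now on $H$ is the real space $\ell^2$, and $e_{ij}$ are the matrix units. Fix a bounded sequence of weights $\la_i>0$, and put $\Lambda=\diag(\la_i)$ and $D=\Lambda^2$. We consider three spaces $\G$ of operators $x=\Lambda X\Lambda$, with norm $|x|=\|X\|_{HS}$. The Hilbert-Schmidt matrix $X$ is respectively arbitrary, skew-symmetric, or strictly upper triangular. Orthonormal bases are given by
\[
\begin{array}{lll}
\text{general:} & \xi_{ij}=\la_i\la_je_{ij}, & i,j\geqslant1,\\[2pt]
\text{orthogonal:} & \xi_{ij}=\la_i\la_j(e_{ij}-e_{ji})/\sqrt2, & i<j,\\[2pt]
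\text{upper triangular:} & \xi_{ij}=\la_i\la_je_{ij}, & i<j.
\end{array}
\]
The choice $\la_i\equiv1$ gives the Hilbert-Schmidt inner product. Since
\begin{equation}\label{E:bracket}
[\Lambda X\Lambda,\Lambda Y\Lambda]=\Lambda(XDY-YDX)\Lambda,
\end{equation}
Assumptions \ref{A:compl} and \ref{A:bracket} hold with $C=2\sup_i\la_i^2$.

Let $\B_N$ be the set of basis vectors with $i,j\leqslant N$, and let $\g_N$ be its span. Then $\g_N$ is the algebra of all, of skew-symmetric, or of strictly upper triangular $N\times N$ matrices. In each case $\tr\ad_z=0$ on $\g_N$ for every $z\in\g_N$.

\section{Riemannian geometry of the weighted algebras: definitions and a trace identity}\label{S:geometry}

We keep the conventions of \cite{Milnor, Gor05}.

\begin{df}
The \emph{Levi-Civita connection} and the \emph{curvature} of $\G$ are given by
\begin{gather}
2(\nabla_xy,z)=([x,y],z)-([y,z],x)+([z,x],y),\label{E:Koszul}\\
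R_{xy}=\nabla_{[x,y]}-\nabla_x\nabla_y+\nabla_y\nabla_x,\qquad K(x,y)=(R_{xy}x,y).\notag
\end{gather}
The \emph{truncated Ricci curvature} and the \emph{truncated Ricci transformation} are
\[
R^N(x)=\sum_{u\in\B_N}K(x,u),\qquad \hat R^Nx=\sum_{u\in\B_N}R_{ux}u .
\]
The \emph{Ricci curvature} is the limit of $R^N(x)$ as $N\to\infty$.
\end{df}

By \eqref{E:Koszul}, each $\nabla_x$ is skew-adjoint and $\nabla_xy-\nabla_yx=[x,y]$. Hence $R_{xy}=-R_{yx}$ is skew-adjoint, and $R^N(x)=(\hat R^Nx,x)$.

\begin{lem}[Trace identity]\label{L:trace}
For $x\in\g_N$,
\begin{equation}\label{E:trace}
4R^N(x)=\sum_{u,v\in\B_N}([u,v],x)^2-\sum_{u,v\in\B_N}\big(([x,u],v)+([x,v],u)\big)^2 .
\end{equation}
\end{lem}

\begin{proof}
The space $\g_N^\perp$ consists of the elements whose upper left $N\times N$ block vanishes, so $[\g_N,\g_N^\perp]\subseteq\g_N^\perp$. By \eqref{E:Koszul}, $\g_N$ is therefore closed under $\nabla$, and we may work inside $\g_N$.

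Put $S_zy=\nabla_yz$. Then $\ad_z=\nabla_z-S_z$, so $\tr S_z=0$. The definition of the curvature reads
\[
R_{xy}x=\big(S_x\nabla_x-\nabla_xS_x-S_x^2+S_{\nabla_xx}\big)y .
\]
Taking the trace in $y$ gives
\[
R^N(x)=-\tr S_x^2=-\sum_{u,v\in\B_N}(S_xu,v)(S_xv,u).
\]
By \eqref{E:Koszul}, $-2(S_xu,v)$ is the sum of the symmetric expression $([x,u],v)+([x,v],u)$ and the antisymmetric expression $([u,v],x)$. This gives \eqref{E:trace}.
\end{proof}

In the orthogonal and upper triangular algebras we picture $\xi_{ij}$ as the edge $\{i,j\}$. Two basis vectors commute unless they are two sides of a triangle, and in that case their bracket is a multiple of the third side. So for basis vectors $u,v,w$,
\begin{equation}\label{E:rule}
([u,v],w)=0\quad\text{unless $u,v,w$ are the three sides of a triangle.}
\end{equation}

\begin{lem}[Sum over triangles]\label{L:tri}
In the orthogonal and upper triangular algebras, $\hat R^N\xi_{ij}=R^N(\xi_{ij})\,\xi_{ij}$ for all $i<j$ and all $N$. If $x=\xi_{ij}$ and $j\leqslant N$, then
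\begin{equation}\label{E:tri}
R^N(x)=\frac12\sum_{l\leqslant N,\ l\neq i,j}\Big[([u_l,v_l],x)^2-\big(([x,u_l],v_l)+([x,v_l],u_l)\big)^2\Big],
\end{equation}
where $u_l,v_l$ are the other two sides of the triangle $\{i,j,l\}$, taken with any signs.
\end{lem}

\begin{proof}
Conjugation by $\diag(\varepsilon_i)$, where $\varepsilon_i=\pm1$, is an isometric automorphism that multiplies $\xi_{ij}$ by $\varepsilon_i\varepsilon_j$. It commutes with $\hat R^N$, because $u$ occurs twice in $R_{ux}u$. Two distinct edges receive opposite signs for a suitable $\varepsilon$, so $\hat R^N$ is diagonal. Formula \eqref{E:tri} follows from \eqref{E:trace} and \eqref{E:rule}, since each triangle gives two ordered pairs $(u,v)$.
\end{proof}

\section{The Ricci curvature of the three algebras}\label{S:Ricci}

We now evaluate \eqref{E:trace} for the general algebra and \eqref{E:tri} for the other two.

\subsection{The general algebra}

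\begin{thm}\label{T:GL}
Let $i,j\leqslant N$.
\begin{enumerate}
\item We have
\[
R^N(\xi_{ij})=\frac12\Big(\sum_{l=1}^N\la_l^4+3\delta_{ij}\la_i^4-N\big(\la_i^4+\la_j^4+2\delta_{ij}\la_i^4\big)\Big).
\]
\item If $(\la_l)\in\ell^2$, then $R^N(\xi_{ij})\to-\infty$ as $N\to\infty$.
\item If $\la_l\equiv1$, then $R^N(\xi_{ij})=\frac12(3\delta_{ij}-2\delta_{ij}N-N)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x=\Lambda X\Lambda\in\g_N$, regard $X$ and $D$ as $N\times N$ matrices, and put
\[
\tau=\tr(DX),\qquad P=XD+DX^T,\qquad Q=DX+X^TD .
\]
By \eqref{E:bracket}, the first sum in \eqref{E:trace} is
\[
\sum_{a,b,c,f}\big(\delta_{bc}\la_b^2X_{af}-\delta_{af}\la_a^2X_{cb}\big)^2=2|x|^2\sum_{l=1}^N\la_l^4-2\tau^2 .
\]
The second sum is the squared Hilbert-Schmidt norm of $\ad_x+\ad_x^*$ on $\g_N$. By \eqref{E:bracket}, this operator is $Y\mapsto PY-YQ$. The matrices $P$ and $Q$ are symmetric with trace $2\tau$. If their eigenvalues are $p_a$ and $q_b$, the second sum is
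\[
\sum_{a,b}(p_a-q_b)^2=N\big(\|P\|_{HS}^2+\|Q\|_{HS}^2\big)-8\tau^2 .
\]
Therefore
\[
R^N(x)=\frac{|x|^2}2\sum_{l=1}^N\la_l^4+\frac32\tau^2-\frac N4\big(\|P\|_{HS}^2+\|Q\|_{HS}^2\big).
\]
For $X=e_{ij}$ we have $\tau=\delta_{ij}\la_i^2$, $P=\la_j^2(e_{ij}+e_{ji})$ and $Q=\la_i^2(e_{ij}+e_{ji})$. This gives (1), and (2) and (3) follow from it.
\end{proof}

\subsection{The orthogonal algebra}

\begin{thm}\label{T:O}
The transformation $\hat R^N$ is diagonal in the basis $\{\xi_{ij}\}$. Let $i<j\leqslant N$.
\begin{enumerate}
\item The eigenvalue at $\xi_{ij}$ is
\[
R^N(\xi_{ij})=\frac14\sum_{l\leqslant N,\ l\neq i,j}\la_l^4-\frac{N-2}4\big(\la_i^2-\la_j^2\big)^2 .
\]
\item If $\la_l\equiv1$, then $R^N(\xi_{ij})=(N-2)/4$.
\item If $(\la_l)\in\ell^2$, then $R^N(\xi_{ij})+\frac N4(\la_i^2-\la_j^2)^2$ has a finite limit. So the Ricci curvature at $\xi_{ij}$ is $-\infty$ exactly when $\la_i\neq\la_j$. In particular, it is not bounded below.
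\end{enumerate}
\end{thm}

\begin{proof}
Write $\xi_{ba}=-\xi_{ab}$, and take $x=\xi_{ij}$, $u_l=\xi_{jl}$, $v_l=\xi_{li}$. Then
\[
[x,u_l]=-\frac{\la_j^2}{\sqrt2}\,v_l,\qquad
[u_l,v_l]=-\frac{\la_l^2}{\sqrt2}\,x,\qquad
[x,v_l]=\frac{\la_i^2}{\sqrt2}\,u_l .
\]
So the index $l$ contributes $\frac14\big(\la_l^4-(\la_i^2-\la_j^2)^2\big)$ to \eqref{E:tri}. This gives (1) and (2). It also gives (3), since a positive sequence in $\ell^2$ is not constant.
\end{proof}

\begin{rem}\label{R:O}
These formulas replace those of \cite[Theorem 6.8]{Gor05}. There the value in (2) is given as $N/2$, whereas $(N-2)/4$ is the known Ricci curvature of $SO(N)$ in the Hilbert-Schmidt metric \cite[Proposition 5.13]{Meckes}. The divergence to $+\infty$ asserted there for some $\ell^2$ weights does not occur.
\end{rem}

\subsection{The upper triangular algebra}

\begin{thm}\label{T:T}
The transformation $\hat R^N$ is diagonal in the basis $\{\xi_{ij}\}$. Let $i<j\leqslant N$.
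\begin{enumerate}
\item The eigenvalue at $\xi_{ij}$ is
\[
R^N(\xi_{ij})=\frac12\Big(\sum_{i<l<j}\la_l^4-(i-1)\la_i^4-(N-j)\la_j^4\Big).
\]
If $\la_l\equiv1$, it equals $j-i-N/2$.
\item For all bounded weights, $R^N(\xi_{ij})=B_{ij}-\frac N2\la_j^4$ with $B_{ij}$ independent of $N$. In particular, $R^N(\xi_{ij})\to-\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
Among the sides of a triangle $a<b<c$, the only nonzero bracket, up to order, is $[\xi_{ab},\xi_{bc}]=\la_b^2\xi_{ac}$. So the triangle contributes $\la_b^4/2$ to \eqref{E:tri} if $x=\xi_{ac}$, and $-\la_b^4/2$ if $x$ is one of the other two sides. For $x=\xi_{ij}$, the index $l$ thus contributes
\[
-\la_i^4/2\ \text{ if } l<i,\qquad \la_l^4/2\ \text{ if } i<l<j,\qquad -\la_j^4/2\ \text{ if } l>j .
\]
Summing over $l$ gives (1), and (2) follows.
\end{proof}

\begin{rem}\label{R:T}
The leading term in (2) agrees with \cite[Theorem 6.10]{Gor05}, but the exact formula there differs from (1). For $\la_l\equiv1$ and $N=3$ it gives $7/4$ at $\xi_{12}$. The algebra $\g_3$ is then the standard Heisenberg algebra, whose Ricci curvature at a unit generator is $-1/2$ \cite[Section 4]{Milnor}.
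\end{rem}

The last statement extends \cite[Corollary 6.11]{Gor05} from $\ell^2$ weights to all bounded weights, and it covers every vector of the completed algebra.

\begin{cor}\label{C:T}
For every $x=\sum_{i<j}x_{ij}\xi_{ij}$ in the upper triangular algebra $\G$,
\[
\lim_{N\to\infty}\frac{R^N(x)}N=-\frac12\sum_{i<j}\la_j^4x_{ij}^2 .
\]
Hence the Ricci curvature is $-\infty$ at every $x\neq0$.
\end{cor}

\begin{proof}
By Lemma \ref{L:tri}, $R^N(x)=\sum_{i<j}R^N(\xi_{ij})x_{ij}^2$. If $u$ and $v$ are disjoint edges, then \eqref{E:Koszul} and \eqref{E:rule} give $[u,v]=\nabla_vu=\nabla_uu=0$, so $K(u,v)=0$. At most $2N$ edges in $\B_N$ meet a given edge. Also $|K(u,v)|\leqslant6C^2$ for unit vectors, because $|\nabla_yz|\leqslant\frac32C|y||z|$. Thus $|R^N(\xi_{ij})|\leqslant12C^2N$ for all $i<j$. The claim follows from Theorem \ref{T:T}(2) by dominated convergence.
\end{proof}

\end{document}
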